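\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RAA}{\mathsf{AA}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\F}{\mathtt{F}\,}
\newcommand{\GF}{\mathtt{GF}\,}
\newcommand{\FG}{\mathtt{FG}\,}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\eve}{\mathsf{e}}
\newcommand{\adam}{\mathsf{a}}
\newcommand{\carol}{\mathsf{c}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Neg}{\mathsf{Neg}}

\title{The Exact Complexity of Assume-Admissible Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

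\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify the complexity of assume-admissible synthesis for the standard $\omega$-regular objectives and for every number $k$ of rounds of elimination of dominated strategies. The original rule is the case $k=1$, known to be $\PT$-complete for B\"uchi and $\PS$-complete for Muller objectives. For parity objectives we show that it is $\NP$-complete and has memoryless solutions. With more rounds the parity case is $\Theta_2^p$-complete, except that two players and two rounds remain $\NP$-complete. With unboundedly many rounds it is $\Delta_2^p$-complete, already for two players. We also find exactly which ranges of priorities give a polynomial problem.
\end{abstract}

\section{Introduction}

Reactive synthesis is usually phrased as a game against a hostile environment. This is too pessimistic for a system whose components pursue objectives of their own. Brenguier, Raskin and Sankur~\cite{BRS15} proposed the \emph{assume-admissible} rule ($\RAA$) for such systems: each player must win against all the undominated strategies of the others, using an undominated strategy himself. Their main algorithmic result~\cite[Thm.~4]{BRS15} is that $\RAA$ is $\PT$-complete for B\"uchi objectives and $\PS$-complete for Muller objectives.

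This leaves a wide gap, which contains parity objectives, the usual representation of $\omega$-regular specifications. Moreover, $\RAA$ eliminates dominated strategies only once. Repeating the elimination $k$ times, as in Berwanger's iterated admissibility~\cite{Ber07}, gives rules $\RAA^k$ that have solutions more and more often, up to a limit $\RAA^\infty$. For parity objectives, the best upper bound we know of is $\PS$, both for $\RAA$ and for iterated admissibility~\cite{BRS14}.

\smallskip\noindent\textbf{Contributions.}
Our main contribution is the classification in Table~\ref{tab} (Theorem~\ref{thm:main}). Its first column is the problem of~\cite{BRS15}.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Objectives & $\RAA=\RAA^1$ & $\RAA^2$ & $\RAA^k$, $k\ge3$ & $\RAA^\infty$\\
\midrule
B\"uchi, co-B\"uchi, priorities $\{1,2,3\}$ & $\PT$ & $\PT$ & $\PT$ & $\PT$\\
Parity, two players & $\NP$ & $\NP$ & $\Theta_2^p$ & $\Delta_2^p$\\
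Parity, three or more players & $\NP$ & $\Theta_2^p$ & $\Theta_2^p$ & $\Delta_2^p$\\
Priorities $\{0,1,2\}$ & $\NP$ & $\Theta_2^p$ & $\Theta_2^p$ & $\Delta_2^p$\\
Rabin, Streett, Muller & $\PS$ & $\PS$ & $\PS$ & $\PS$\\
Reachability, safety & $\PS$ & $\PS$ & $\PS$ & $\PS$\\
\bottomrule
\end{tabular}
\caption{Every entry is a completeness result. The number of players is part of the input unless it is specified.}
\label{tab}
\end{table}

The upper bounds come from our second contribution, a zero-sum game that decides whether a player wins after $k$ rounds of elimination (Theorem~\ref{thm:game}). Its winning condition has the same shape and size for all $k$. Third, we show that with parity objectives, $\RAA$-winning strategies can be chosen memoryless (Theorem~\ref{thm:pos}). Finally, the winning coalition problem of~\cite{BRS14} turns out to be $\Delta_2^p$-complete for parity objectives (Corollary~\ref{cor:wc}).

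\smallskip\noindent\textbf{Additional pointers to related works.}
The description of surviving strategies by values, and the fact that any strategy can be improved to a surviving one, are due to Berwanger~\cite{Ber07}. Brenguier, Raskin and Sassolas~\cite{BRS14} described the surviving outcomes by means of help states and reduced the computation of values to Muller games. The $\PS$ upper bounds of Table~\ref{tab} are essentially theirs. Lemmas~\ref{lem:char} and~\ref{lem:free} restate these foundations, and we prove them in the form we need. For B\"uchi objectives, the algorithm of~\cite{BRS14} uses an oracle for parity games, so it becomes polynomial with the recent algorithms for those games (see~\cite{Com26} and the references there). We do not rely on these algorithms.

Faella~\cite{Fae09} constructs memoryless admissible strategies for a single objective. Admissibility has been extended to quantitative~\cite{BPRS16} and concurrent games~\cite{BGRS17}, and a classification by objectives exists for rational synthesis~\cite{CFGR16}. Our lower bounds start from a formula game of Hunter and Dawar~\cite{HD05}, whose existential case goes back to~\cite{EJ88,CHP07}. For reachability and safety we adapt the usual reductions from QBF~\cite{FH10,BRS14}.

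\smallskip\noindent\textbf{Structure of the paper.}
Sect.~2 fixes the notation, and Sect.~3 states the rules and the main theorem. Upper bounds are in Sect.~4 and lower bounds in Sect.~5. The appendix contains all the proofs that are not given in the text.

\section{Definitions}

An \emph{arena} has $n$ players, a finite set of states $S=\biguplus_i S_i$, an initial state $s_0$, and edges $E\subseteq S\times S$ such that every state has a successor. (Edges replace the actions of~\cite{BRS15}, where strategies see only states.) A \emph{run} is an infinite path and a \emph{history} is a nonempty finite path; both may start anywhere. For $E'\subseteq E$, an $E'$-run or $E'$-history uses only edges of $E'$. If $\rho$ starts in $\last(h)$, then $h\rho$ is the run that follows $h$ and then $\rho$.

A \emph{strategy} $\sigma$ of player $i$ from $s$ chooses a successor after each history from $s$ that ends in $S_i$. Its \emph{residual} $\sigma|h$ is the strategy from $\last(h)$ that it induces after $h$. A path is \emph{compatible} with $\sigma$ if player $i$ follows $\sigma$ on it. A profile of strategies has a unique compatible run, its \emph{outcome}. We write $-i$ for the players other than $i$.

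A \emph{game} gives each player an objective $\phi_i$, which is a set of runs. We describe objectives in LTL, with sets of states as atoms. A \emph{Rabin pair} is a condition $\GF G\wedge\FG\neg F$. A \emph{Rabin} condition is a disjunction of pairs, and a \emph{Streett} condition is the complement of a Rabin condition. A \emph{parity} condition requires the greatest priority seen infinitely often to be even; it is both Rabin and Streett. Priorities $\{1,2,3\}$ express exactly the single pairs, including B\"uchi and co-B\"uchi conditions, and priorities $\{0,1,2\}$ express their complements. A \emph{Muller} condition is given by a circuit that reads the set of states seen infinitely often. \emph{Reachability} and \emph{safety} ask to visit or to avoid a set $T_i$. They become B\"uchi conditions in the \emph{product} of the arena with the set of players $i$ whose $T_i$ has been visited. So we assume that objectives are Muller conditions, and in particular prefix-independent.

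Let $\Sigma_i^0(s)$ be the set of all strategies of $i$ from $s$. The set $\Sigma_i^{k+1}(s)$ consists of the strategies $\sigma\in\Sigma^k_i(s)$ that are not \emph{dominated}: no $\sigma'\in\Sigma_i^k(s)$ wins against a strictly larger subset of $\Sigma^k_{-i}(s)=\prod_{j\ne i}\Sigma_j^k(s)$. We call $k$ the \emph{level}. The strategies of level $1$ are the \emph{admissible} ones, and $\Sigma_i^\infty(s)=\bigcap_k\Sigma^k_i(s)$.

We use the following facts about zero-sum games. Muller games are determined, and a player with a Rabin objective has one memoryless strategy that wins from his whole winning region~\cite{EJ88,Zie98}. The existence of a run satisfying a Streett condition is in $\PT$~\cite{EL87}. Games whose objective is a Boolean combination of a fixed number of B\"uchi conditions are in $\PT$~\cite{GTW02}, and Muller games are in $\PS$~\cite{Hun07}.

The class $\Delta_2^p$ is $\PT^{\NP}$. Its subclass $\Theta_2^p$ allows one round of parallel queries, or equivalently any constant number of rounds~\cite{BH91}. We use two hard problems.
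\begin{description}
\item[\textsc{LexMax}.] Given a CNF formula and an index $m$, does its lexicographically greatest model exist and make $x_m$ true? This is $\Delta_2^p$-hard~\cite{Kre88}.
\item[\textsc{Pairs}.] Given CNF formulas $\psi_1,\chi_1,\dots,\psi_m,\chi_m$, is it true for all $r$ that $\psi_r$ is unsatisfiable or $\chi_r$ is satisfiable? This is $\Theta_2^p$-hard. Indeed, when the satisfiable formulas form a prefix of the list, it asks whether their number is even, which is $\Theta_2^p$-hard~\cite{Wag87}.
\end{description}

\section{Synthesis Rules}

\begin{quote}
\textbf{Rule $\RAA^k$} ($0\le k\le\infty$). Each player $i$ has a strategy in $\Sigma_i^k(s_0)$ that wins against all of $\Sigma^k_{-i}(s_0)$. Such a strategy is \emph{$\RAA^k$-winning}.
\end{quote}
The rules $\RAA^0$ and $\RAA^1$ are the rules $\mathsf{Win}$ and $\RAA$ of~\cite{BRS15}. As for $\RAA$, any combination of $\RAA^k$-winning strategies satisfies all the objectives. An $\RAA^k$-winning strategy is never eliminated later, so $\RAA^k$ implies $\RAA^{k+1}$.

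\begin{example}
Player 2 chooses between two states $u,v$ of player 1. At $u$, player 1 chooses between a sink where both win and a sink where both lose. At $v$, he chooses between a sink where only player 2 wins and a sink where both lose. Moving to $v$ is admissible, so $\RAA$ fails. After one round, player 1 is known to choose the good sink at $u$. Moving to $v$ is then dominated, and $\RAA^2$ holds.
\end{example}

\begin{theorem}\label{thm:main}
Fix $1\le k\le\infty$. Deciding whether $\RAA^k$ holds has the following complexity.
\begin{enumerate}
\item For priorities in $\{1,2,3\}$, it is $\PT$-complete.
\item For parity objectives and $n\ge2$ players, with $n$ fixed or part of the input, it is
\begin{itemize}
\item $\NP$-complete if $k=1$, or if $k=2$ and $n$ is fixed to $2$;
\item $\Theta_2^p$-complete in all other cases with $k$ finite;
\item $\Delta_2^p$-complete if $k=\infty$.
\end{itemize}
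If $n$ is part of the input, priorities $\{0,1,2\}$ suffice for the lower bounds. If both $n$ and the number of priorities are bounded, the problem is in $\PT$.
\item For Rabin, Streett and Muller objectives, it is $\PS$-complete, already for $n=2$.
\item For reachability and safety objectives, it is $\PS$-complete, and in $\PT$ for fixed $n$.
\end{enumerate}
\end{theorem}
Up to an even shift, an interval of priorities either is contained in $\{1,2,3\}$ or contains $\{0,1,2\}$. So the theorem covers every range of priorities.

\section{Algorithms for Assume-Admissible Synthesis}\label{sec:algo}

\noindent\textbf{Values.}
Let $\Pi^k$ be the set of outcomes of level-$k$ profiles, from all states. The \emph{value} $\val_i^k(s)$ is $1$ if some strategy of $\Sigma_i^k(s)$ wins against all of $\Sigma^k_{-i}(s)$. It is $-1$ if no run of $\Pi^k$ from $s$ satisfies $\phi_i$, and $0$ otherwise. Thus $\RAA^k$ holds iff $\val^k_i(s_0)=1$ for all $i$. Put $E^0=E$ and
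\begin{align*}
E^{k+1}&=\{(s,t)\in E^k\mid \val_j^k(s)=\val_j^k(t)\text{ for the owner $j$ of $s$}\},\\
H_i^k&=\{s\notin S_i\mid s\text{ has at least two $E^k$-successors $t$ with }\val_i^k(t)\ge0\},\\
N_i^k&=\{s\mid \val_i^k(s)=1\}\cup\{s\notin H_i^k\mid\val_i^k(s)=0\}.
\end{align*}
The states of $H_i^k$ are the \emph{help states}. Player $i$ is \emph{at fault at level $k$} on a run if the run satisfies $\neg\phi_i\wedge\FG N_i^k$. A strategy $\sigma$ of $i$ is \emph{$k$-optimal at $h$} if the following two conditions hold:
\begin{itemize}
\item if $\val_i^k(\last(h))=1$, then every run of $\Pi^k$ compatible with $\sigma|h$ satisfies $\phi_i$;
\item if $\val_i^k(\last(h))=0$, then some run of $\Pi^k$ compatible with $\sigma|h$ satisfies $\phi_i$.
\end{itemize}
It is \emph{$k$-optimal} if it is $k$-optimal at every compatible $E^k$-history.

\begin{lemma}[after \cite{Ber07,BRS14}]\label{lem:char}
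For all finite $k$, all players $i$ and all states $s$:
\begin{enumerate}
\item[(a)] $\Sigma_i^k(s)\neq\emptyset$.
\item[(b)] A strategy of $i$ from $s$ is in $\Sigma^k_i(s)$ iff it is $\ell$-optimal for all $\ell<k$.
\item[(c)] $\Pi^k$ is the set of $E^k$-runs on which nobody is at fault at a level below $k$.
\item[(d)] Let $\sigma\in\Sigma_i^k(s)$ and $\ell<k$. After a compatible $E^\ell$-history, $\sigma$ takes an edge of $E^{\ell+1}$. On a compatible run of $\Pi^\ell$, player $i$ is not at fault at level $\ell$.
\end{enumerate}
Moreover, a value $\val_i^k=\pm1$ persists along $E^{k+1}$-edges and at all higher levels.
\end{lemma}

\begin{lemma}[after \cite{Ber07}]\label{lem:free}
If some strategy of $i$ from $s$, of any level, wins against all of $\Sigma^k_{-i}(s)$, then $\val_i^k(s)=1$.
\end{lemma}

One would like to let player $i$ win whenever the run is outside $\Pi^k$. This is unsound, because he could leave $\Pi^k$ by a fault of his own. It turns out that one B\"uchi condition prevents this at all levels at once.

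\begin{theorem}\label{thm:game}
We have $\val_i^k(s)=1$ iff player $i$ wins from $s$ the zero-sum game on $(S,E^k)$ with objective
\[\Psi_i^k=\phi_i\vee(\GF H_i^k\wedge\neg\Pi^k).\]
\end{theorem}
\begin{proof}
Let $\sigma\in\Sigma_i^k(s)$ win against $\Sigma^k_{-i}(s)$. By Lemma~\ref{lem:char}(d), it plays in $E^k$. Let $\rho$ be a compatible $E^k$-run. If $\rho\in\Pi^k$, it satisfies $\phi_i$. Suppose that $\rho\notin\Pi^k$ and that $\rho$ avoids $H_i^k$ after a prefix $h$. All compatible $E^k$-histories end in states of value $1$. So after $h$, each state of another player on $\rho$ has a single $E^k$-successor. The rest of $\rho$ is then the only $E^k$-run compatible with $\sigma|h\in\Sigma_i^k(\last(h))$, so it is in $\Pi^k$. By (c), $\rho\in\Pi^k$, a contradiction. Hence $\sigma$ enforces $\Psi_i^k$.

Conversely, let $\sigma$ enforce $\Psi^k_i$. Modify it so that, on reaching a state with $\val^k_i=1$, it switches to a strategy that witnesses this value. Let $\rho$ be an outcome against $\Sigma^k_{-i}(s)$. By (d), it is an $E^k$-run. If the switch occurs, $\rho$ satisfies $\phi_i$. Suppose that it does not occur and that $\rho\not\models\phi_i$. Then $\rho\notin\Pi^k$, and $\rho$ visits $H_i^k$ infinitely often. For $\ell<k$ we have $H_i^k\subseteq H_i^\ell$, and $\rho$ visits no state with $\val_i^\ell=1$. So $i$ is at fault at no level below $k$. Let $\ell<k$ be the lowest level at which somebody is at fault. Then $\rho\in\Pi^\ell$ and that player is not $i$, contrary to (d). So the modified strategy wins against $\Sigma_{-i}^k(s)$, and Lemma~\ref{lem:free} applies.
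\end{proof}

Since $\Psi^k_i$ and $\Pi^k$ are prefix-independent on $E^k$-runs, values obey the following \emph{local rules}. If $s\in S_i$, then $\val_i^k(s)$ is the maximum over the $E^k$-successors of $s$, and $E^{k+1}$ keeps the edges that attain it. If $s\notin S_i$, then $\val^k_i(s)$ is $1$ (resp.\ $-1$) if all $E^k$-successors have value $1$ (resp.\ $-1$), and $0$ otherwise.

The conditions from the lower levels also merge into one per player.

\begin{lemma}\label{lem:flat}
Let $A_j^k=S\setminus\bigcup_{\ell<k}N_j^\ell$. An $E^k$-run is in $\Pi^k$ iff it satisfies $\bigwedge_j(\phi_j\vee\GF A_j^k)$. Moreover, $\Sigma_i^\infty=\Sigma_i^\kappa$ for $\kappa=|E|+n|S|+2$.
\end{lemma}
\begin{proof}
The run ends in a strongly connected component $C$ of $(S,E^k)$. For $\ell<k$, the value $\val_j^\ell$ is constant on $C$, because the values $\pm1$ persist. So $C\setminus N_j^\ell$ is $\emptyset$, $C$ or $C\cap H_j^\ell$. These sets form a chain, since $H_j^\ell$ decreases with $\ell$. The run therefore visits each of them infinitely often iff it does so for their intersection.

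Each edge disappears at most once and each value changes at most once. So $(E^{k+1},\val^{k+1})=(E^k,\val^k)$ for some $k\le\kappa-2$. Then $N_j^{k+1}=N_j^k$ for all $j$, so $E^{k+2}=E^{k+1}$ and $\Pi^{k+2}=\Pi^{k+1}$. By Theorem~\ref{thm:game}, $\val^{k+2}=\val^{k+1}$. Hence these data are constant from level $k+1$ on, and Lemma~\ref{lem:char}(b) gives $\Sigma_i^\infty=\Sigma_i^{k+2}$.
\end{proof}

\noindent\textbf{The algorithm.}
For $k=0,1,\dots$, compute $E^k$ and the sets $A_j^k$. Find the states with $\val_i^k\ge0$ by searching for a run of $\Pi^k\cap\phi_i$; this gives $H_i^k$. Then solve the games $\Psi_i^k$. At most $\kappa+1$ stages are needed.

For Muller objectives this takes polynomial space. For parity objectives, each $\phi_j\vee\GF A_j^k$ is a parity condition. So $\Pi^k\cap\phi_i$ is a Streett condition, and everything but the games $\Psi_i^k$ takes polynomial time. If $n$ and the number of priorities are bounded, these games are in $\PT$ too. The next two lemmas deal with the other cases.

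\begin{lemma}\label{lem:pair}
For priorities in $\{1,2,3\}$, the games $\Psi_i^k$ can be solved in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:np}
Deciding whether a player wins a game with objective $R_1\vee(\GF B\wedge R_2)$, where $R_1$ and $R_2$ are Rabin conditions, is in $\NP$.
\end{lemma}

For parity objectives, $\Psi^k_i$ has the form required by Lemma~\ref{lem:np}. Each stage is thus one round of parallel queries to $\NP$. This puts $\RAA^k$ in $\Theta_2^p$ for finite $k$, and $\RAA^\infty$ in $\Delta_2^p$. For $k=1$, guess $\val^0$ together with memoryless winning strategies for both sides of each game $\phi_i$, and then guess certificates for the games $\Psi_i^1$. So $\RAA$ is in $\NP$. The remaining upper bounds of Theorem~\ref{thm:main} are the following.

\begin{lemma}\label{lem:two}
For two players with parity objectives, $\RAA^2$ is in $\NP$.
\end{lemma}

\begin{lemma}\label{lem:weak}
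For reachability and safety objectives, $\RAA^k$ is in $\PS$, and in $\PT$ for fixed $n$.
\end{lemma}

\noindent\textbf{Strategies.}
For the original rule, no memory is needed.

\begin{theorem}\label{thm:pos}
In a game with parity objectives, a player who has an $\RAA$-winning strategy has a memoryless one.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:pos} requires a separate check of admissibility. Contrary to Lemma~4 in the first arXiv version of~\cite{BRS15}, it is not enough to win against admissible strategies while producing only runs that are compatible with some admissible strategy of one's own. Let player 2 choose between a sink where both win and a state $u$ of player 1, with successors $v$ and $w$. At $v$, player 2 has two paths back to $u$, and these cycles lose for both players. At $w$, he chooses between a sink where only player 1 wins and a sink where both lose. The strategy ``always $v$'' has both properties, yet ``always $w$'' dominates it. The decision problem is not affected.
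\end{remark}

\section{Lower Bounds}\label{sec:lower}

We use two main players, Eve ($\eve$) and Adam ($\adam$). Adding a player who owns no state and has a constant objective does not change the strategy sets of the others. So it suffices to treat the smallest number of players in each case. If Adam always wins, $\RAA^k$ asks whether Eve wins a zero-sum game. This gives $\PT$-hardness for B\"uchi and co-B\"uchi objectives.

\smallskip\noindent\textbf{The formula game.}
Let $\xi=Q_1x_1\cdots Q_qx_q\,\psi$, with $\psi$ a nonempty conjunction of nonempty clauses. In each of infinitely many rounds, Adam picks a clause and Eve picks one of its literals. Let $\mu$ be the least index of a variable that is picked infinitely often. Consider two conditions.
\begin{itemize}
\item[$\alpha$:] $x_\mu$ is existential and only one of its literals is picked infinitely often.
\item[$\beta$:] $x_\mu$ is universal and both its literals are picked infinitely often.
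\end{itemize}

\begin{lemma}[after \cite{HD05}]\label{lem:formula}
Eve can enforce $\alpha\vee\beta$ iff $\xi$ is true. The condition $\alpha$ is Rabin and $\beta$ is Streett, with $O(q)$ pairs. If all variables are existential, then $\alpha=p\vee p'$ for two parity conditions $p,p'$.
\end{lemma}

We use four encodings, each with $\alpha\vee\beta=\phi_\eve\vee\bigvee_{j\neq\eve}\neg\phi_j$. In the last two, all variables are existential.
\begin{itemize}
\item Rabin: $(\phi_\eve,\phi_\adam)=(\alpha,\neg\beta)$.
\item Streett: $(\phi_\eve,\phi_\adam)=(\beta,\neg\alpha)$.
\item Parity: $(\phi_\eve,\phi_\adam)=(p,\neg p')$.
\item Priorities $\{0,1,2\}$: $\phi_\eve$ is false and $\phi_\adam$ is true. For each pair of $\alpha$ there is an \emph{extra player}, whose objective is the complement of that pair.
\end{itemize}
These objectives apply inside copies of the formula game, all over the same variables. On every other cycle, the extra players win.

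\smallskip\noindent\textbf{Types.}
Let $\up t$ (resp.\ $\dn t$) be the sequence of values that is $0$ at levels below $t$ and $1$ (resp.\ $-1$) from level $t$ on. We write $-1$, $0$ and $1$ for constant sequences, so that $\up\infty=\dn\infty=0$. For $X\in\{\eve,\adam\}$, let $\bar X$ be the other main player. A state has \emph{type} $[a,b]_X$ if its sequences of values are $a$ for $X$ and $b$ for $\bar X$. The type depends only on the part of the game reachable from the state. We write $X(u_1,\dots,u_m)$ for a new state of $X$ with successors $u_1,\dots,u_m$. A constant type stands for a state of that type.

\begin{lemma}\label{lem:types}
There are states of all constant types. In time polynomial in $t$, one can build states $\Down^X_t$, $\Up^X_t$ (for $t\ge1$) and $\Split^X_t$ of types $[\dn t,0]_X$, $[\up t,\up(t-1)]_X$ and $[\up t,\dn t]_X$. Moreover:
\begin{enumerate}
\item[(i)] If $u$ has type $[\dn t,0]_X$ with $t\le\infty$, then $X(u,[0,1]_X)$ has type $[\up(t+1),0]_{\bar X}$, and $X(u,[0,-1]_X)$ has type $[\dn(t+1),0]_{\bar X}$.
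\item[(ii)] Let $u$ have type $[a,b]_X$ with $b\ge0$ at all levels. Put $s=X(u,\Split^X_t)$ and $\Neg^X_t(u)=\bar X(s,[0,-1]_{\bar X})$. If $a=\up t$, these two states have types $[\up t,0]_X$ and $[0,0]_X$. If $a=0$, they have types $[\up t,\dn(t+1)]_X$ and $[\dn(t+2),0]_X$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Tests.}
A \emph{test} $g(\xi,T)$ plays the formula game so that its answer appears exactly at level $T+1$. Its entry $g$ belongs to Adam, who moves to a clause state or exits to $\Up^\eve_{T+1}$. At a clause state, Eve moves to one of its literal states. The run then passes through one state of each extra player, who may exit to a sink where everybody wins. Finally it passes through a state $w$ of Eve and returns to $g$.

If $T\ge1$, Eve may exit from $w$ to $\Down^\eve_{T-1}$. In that case some clauses, but not all, may also have a \emph{guard}. This is an exit for Eve from the clause state to a state of type $[\dn t,0]_\eve$, where $t<T$ or $t=\infty$. A clause is \emph{active} unless it has a guard with $t=\infty$.

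\begin{lemma}\label{lem:test}
The entry of $g(\xi,T)$ has type $[\up(T+1),\up T]_\eve$ if $\xi$ restricted to its active clauses is true, and type $[0,\up T]_\eve$ otherwise.
\end{lemma}

In all our constructions, an extra player wins from every state by exiting at his first opportunity. So these players have value $1$ throughout and keep all their edges.

Start the game at $g(\xi,0)$. For every $k\ge1$, the rule $\RAA^k$ holds iff $\xi$ is true. This gives $\PS$-hardness for Rabin, Streett and Muller objectives, and $\NP$-hardness for both parity encodings. From now on, all variables are existential and either parity encoding may be used.

\smallskip\noindent\textbf{Unbounded level.}
We first turn the answer of a test $g$ with time $T$ into a guard. By Lemmas~\ref{lem:types} and~\ref{lem:test}, the following states have the indicated types.
\[
\begin{array}{lll}
\text{state}&\text{satisfiable}&\text{unsatisfiable}\\\hline
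u_1=\Neg^\eve_{T+1}(g)&[0,0]_\eve&[\dn(T+3),0]_\eve\\
u_2=\eve(u_1,[0,1]_\eve)&[0,0]_\adam&[\up(T+4),0]_\adam\\
u_3=\Neg^\adam_{T+4}(u_2)&[\dn(T+6),0]_\adam&[0,0]_\adam\\
y(g)=\adam(u_3,[0,-1]_\adam)&[\dn(T+7),0]_\eve&[0,0]_\eve
\end{array}
\]
So $y(g)$ can serve as a guard in any test with time at least $T+8$. The guarded clause is active iff the answer of $g$ is positive.

Let $(\psi,m)$ be an instance of \textsc{LexMax}. For $r=1,\dots,m$, let $g_r$ be the test with time $8r$ for $\psi\wedge x_1\wedge\dots\wedge x_r$. In it, each added clause $x_{r'}$ with $r'<r$ has the guard $y(g_{r'})$. If $\psi$ is unsatisfiable, all answers are negative. Otherwise, let $v$ be its greatest model. We claim that $g_r$ is positive iff $v(x_r)$ is true. By induction, the active added clauses are $x_r$ and the $x_{r'}$ with $r'<r$ that are true in $v$. By maximality, a model of $\psi$ that satisfies these $x_{r'}$ agrees with $v$ on $x_1,\dots,x_{r-1}$. So one such model makes $x_r$ true iff $v$ does.

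Hence $\RAA^\infty$ holds from $g_m$ iff the instance is positive. This proves $\Delta_2^p$-hardness.

\smallskip\noindent\textbf{Level $k\ge3$, two players.}
We reduce from \textsc{Pairs}. For a pair $(\psi,\chi)$, put $s=\eve(g(\psi,k-3),\Split^\eve_{k-2})$. Eve's values at $s$ are $\up(k-2)$. Adam's are $0$ if $\psi$ is satisfiable, and $\dn(k-1)$ otherwise.

Let $o$ be a state of Adam with successors $s$ and $o'$. Here $o'$ is a state of Eve with two successors, both leading back to $o$. Runs that stay in this loop lose for Eve and for Adam. We claim that at every level all edges of the loop and the edge to $s$ are present, Eve has value $0$ on the loop, and Adam has there the same value as at $s$. Assume this at the lower levels. Then no edge has been removed. At those levels, $o$ is a help state for Eve, and either $o'$ is one for Adam or his value is $-1$. So nobody is at fault on the runs that stay in the loop, and these runs survive. Eve thus has value $0$, and Adam can win only through $s$. The claim follows.

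Put $b=\adam(o,\Up^\adam_k)$. Adam's values at $b$ are $\up k$. The edge to $o$ is in $E^{k-1}$, and it is in $E^k$ iff $\psi$ is satisfiable. So Eve has value $0$ at $b$ below level $k$, and $\val_\eve^k(b)=1$ iff $\psi$ is unsatisfiable.

Put $d=\eve(b,g(\chi,k-1))$. Both edges are in $E^k$. Adam's values at $d$ are $0$ below level $k$ and $1$ at level $k$. Moreover, $\val^k_\eve(d)=1$ iff $\psi$ is unsatisfiable or $\chi$ is satisfiable. The initial state is $\adam(d_1,\dots,d_m)$, with one $d_r$ for each pair. All its edges are in $E^k$, so $\RAA^k$ holds iff the instance is positive.

\smallskip\noindent\textbf{Level $2$, three players.}
Add a player Carol ($\carol$). For a state $u$ built above, let $u^+$ (resp.\ $u^-$) be a copy of the game from $u$ in which Carol wins (resp.\ loses) every run. Put
\[
e=\eve\big(g(\psi,0)^-,(\Up_1^\eve)^+\big),\qquad
f=\eve\big(g(\chi,0)^+,(\Up_2^\eve)^-\big),\qquad d=\carol(e,f).
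\]
Eve's four edges are in $E^1$, so Carol has value $0$ at $e$ and $f$ at levels $0$ and $1$. In $E^2$, the first edge of $e$ is missing iff $\psi$ is unsatisfiable, and the second edge of $f$ is missing iff $\chi$ is satisfiable. The other two edges remain. So $\val^2_\carol(d)=1$ iff $\psi$ is unsatisfiable or $\chi$ is satisfiable. In all cases $\val^2_\eve(d)=1$, and Adam's values at $d$ are $\up1$. The initial state $\adam(d_1,\dots,d_m)$ again keeps all its edges, and $\RAA^2$ holds iff the instance of \textsc{Pairs} is positive.

\smallskip
The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:weakhard}
For $1\le k\le\infty$, the rule $\RAA^k$ is $\PS$-hard for reachability objectives and for safety objectives.
\end{lemma}

The \emph{winning coalition problem}~\cite{BRS14} asks for an outcome of $\Sigma^\infty(s_0)$ that is winning for one given set of players and losing for another.

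\begin{corollary}\label{cor:wc}
For parity objectives, the winning coalition problem is $\Delta_2^p$-complete, already for two players. It is in $\PT$ for priorities in $\{1,2,3\}$.
\end{corollary}
\begin{proof}
Once $E^\kappa$ and the sets $A_j^\kappa$ are computed, the problem asks for a run satisfying a Streett condition. For hardness, some outcome of $\Sigma^\infty(g_m)$ loses for Eve iff her final value at $g_m$ is not $1$, by Lemma~\ref{lem:char}(b). The class $\Delta_2^p$ is closed under complement.
\end{proof}

\section{Conclusion}

We have determined the complexity of assume-admissible synthesis at every level of elimination, for the standard $\omega$-regular objectives. For parity objectives, the classification covers every number of players and every range of priorities. The original rule can then be decided by one call to a SAT solver and implemented without memory, and the fully iterated rule needs polynomially many calls. We have not treated quantitative objectives, nor determined the exact memory needed at levels $k\ge2$.

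\appendix

\section{Complements on the Algorithms (Section~\ref{sec:algo})}

\subsection{Values and Surviving Strategies}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
We use induction on $k$. The case $k=0$ is trivial. Assume (a)--(d) up to level $k$. Values and winning runs refer to player $i$. We first record three consequences, valid for each $\ell\le k$.

\smallskip\noindent(F1) Let $h$ be an $E^\ell$-history. By (c), $h\rho\in\Pi^\ell$ iff $\rho\in\Pi^\ell$. If $h$ is compatible with $\sigma\in\Sigma_i^\ell(s)$, then $\sigma|h\in\Sigma_i^\ell(\last(h))$ by (b). The outcomes of $\sigma$ against $\Sigma^\ell_{-i}(s)$ are the runs of $\Pi^\ell$ compatible with $\sigma$, and by (a) there is at least one.

\smallskip\noindent(F2) By (F1), a state has $\val^\ell_i\ge0$ iff one of its $E^\ell$-successors does. If $\sigma$ witnesses $\val_i^\ell(s)=1$, then its residual after a compatible $E^\ell$-history witnesses value $1$ as well. So the values $\pm1$ persist along $E^{\ell+1}$-edges. They also persist from level $\ell$ to level $k$, since $\Pi^k\subseteq\Pi^\ell$ and a witness of value $1$ is never dominated.

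\smallskip\noindent(F3) \emph{Grafting.} Let $\sigma\in\Sigma_i^\ell(s)$. Let $\mathcal T$ be a set of compatible $E^\ell$-histories, none a prefix of another. Let $\sigma'$ follow $\sigma$ but switch at each $h\in\mathcal T$ to an $\ell$-optimal strategy $\tau_h\in\Sigma_i^\ell(\last(h))$. Let $h_0$ be a compatible $E^\ell$-history with no prefix in $\mathcal T$. If $\sigma$ is $\ell$-optimal at $h_0$, then so is $\sigma'$. Indeed, if $h_0$ ends in value $1$, so does every $h\in\mathcal T$ that extends it, and $\tau_h$ wins all its runs in $\Pi^\ell$. If $h_0$ ends in value $0$, take a winning run of $\Pi^\ell$ that extends $h_0$ and is compatible with $\sigma$. Either it is compatible with $\sigma'$, or it has a prefix $h\in\mathcal T$. In the latter case $\last(h)$ has value at least $0$, and $\tau_h$ supplies a winning continuation in $\Pi^\ell$. Applying this for all $\ell<k$, we get from (b) that $\Sigma_i^k$ is closed under grafting strategies of level $k$ at $E^k$-histories.

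\smallskip\noindent\emph{Proof of (b) at level $k+1$.}
We show that $\sigma\in\Sigma_i^k(s)$ is undominated iff it is $k$-optimal. Suppose that $\sigma$ is not $k$-optimal at a compatible $E^k$-history $h$ ending in $t$. If $\val_i^k(t)=1$, let $\tau$ witness this value, and let $\rho\in\Pi^k$ be a losing run compatible with $\sigma|h$. If $\val_i^k(t)=0$, let $\rho\in\Pi^k$ be a winning run from $t$, and let $\tau\in\Sigma_i^k(t)$ be compatible with it. Graft $\tau$ at $h$ to get $\sigma'\in\Sigma_i^k(s)$. Either $\tau$ wins all its runs in $\Pi^k$, or $\sigma|h$ loses all of its own. So $\sigma'$ is at least as good as $\sigma$. It is strictly better against a profile of $\Sigma^k_{-i}(s)$ compatible with $h\rho\in\Pi^k$.

Conversely, let $\sigma$ be $k$-optimal. Suppose that $\sigma'\in\Sigma_i^k(s)$ wins against a profile of $\Sigma^k_{-i}(s)$ against which $\sigma$ loses. The two outcomes split after an $E^k$-history $h$, where $\sigma$ moves to $t$ and $\sigma'$ to $t'\ne t$. The value of $\last(h)$ is not $-1$, as $\sigma'$ wins. It is not $1$, as $\sigma$ loses. So $\sigma$ has a winning run $\rho\in\Pi^k$ through $ht$, and $\sigma'$ has a losing run $\rho'\in\Pi^k$ through $ht'$. For each $j\neq i$, take a strategy of $\Sigma_j^k(s)$ compatible with $\rho$. Graft on it, at $ht'$, a strategy of $\Sigma_j^k(t')$ compatible with the rest of $\rho'$. Against this profile $\sigma$ wins and $\sigma'$ loses. So $\sigma'$ does not dominate $\sigma$.

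\smallskip\noindent\emph{Proof of (a).}
The construction is that of the strongly cooperative-optimal strategies of~\cite{BPRS16}. For each $t$, fix $\tau_t\in\Sigma_i^k(t)$, chosen to be a witness if $\val_i^k(t)=1$. While the history stays in $E^k$ and in states with $\val_i^k=0$, let $\sigma$ follow a winning run of $\Pi^k$. It chooses a new such run whenever another player deviates. As soon as this phase ends, in a state $t$, it switches to $\tau_t$.

After the switch, $\sigma$ is $\ell$-optimal for $\ell<k$ by the choice of $\tau_t$. It is $k$-optimal there too, because an $E^k$-history can switch only at a state of value $\pm1$. Before the switch, the values are $0$ at all levels $\ell\le k$, by (F2). The current run is either compatible with $\sigma$, or it reaches a state $t$ of value $1$, where $\tau_t$ provides a winning continuation. So $\sigma$ has a winning run in $\Pi^k\subseteq\Pi^\ell$. By (b), $\sigma\in\Sigma_i^{k+1}(s)$.

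\smallskip\noindent\emph{Proof of (d).}
Only the case $\ell=k$ is new. Let $\sigma\in\Sigma_i^{k+1}(s)$ move from $u$ to $t$ after a compatible $E^k$-history $h$. By induction $(u,t)\in E^k$. If $u$ has value $\pm1$, so does $t$, by $k$-optimality and (F2). If $u$ has value $0$, then $t$ has value at least $0$ by $k$-optimality. It cannot have value $1$, since then $\sigma|ht$ would win all its runs in $\Pi^k$, and so would $\sigma|h$. Thus $(u,t)\in E^{k+1}$.

Now let $\rho\in\Pi^k$ be a losing run compatible with $\sigma$. It visits no state of value $1$. Suppose that it stays in $N_i^k$ from the end of a prefix $h$ on. Then $\sigma$ has a winning run in $\Pi^k$ through $h$. This run leaves $\rho$ at a state outside $S_i$, and both successors have value at least $0$. That state is a help state of value $0$, so it is not in $N_i^k$, a contradiction.

\smallskip\noindent\emph{Proof of (c).}
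One inclusion follows from (d). For the other, let $\rho$ be an $E^{k+1}$-run with no fault at levels up to $k$. Then $\rho\in\Pi^k$. Let player $i$ follow $\rho$ and, after a deviation to $t$, play a strategy of $\Sigma_i^{k+1}(t)$. By (b), it suffices to check $\ell$-optimality at each prefix $h$ of $\rho$, for $\ell\le k$.

If $\val_i^\ell(\last(h))=1$, then $\rho$ stays in states of value $1$, so it wins because $i$ is not at fault. Every later deviation along $E^\ell$ also leads to value $1$, where the new strategy wins all its runs in $\Pi^\ell$.

Let $\val_i^\ell(\last(h))=0$. If $\rho$ wins, we are done. Otherwise $\rho$ never reaches value $1$, and it leaves $N_i^\ell$ at or after $\last(h)$. It does so either at a help state, or by an edge from value $0$ to value $-1$, which is not an edge of $i$. In both cases another player can deviate along $E^\ell$ to a state of value at least $0$. From there the new strategy has a winning run in $\Pi^\ell$.
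\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $\ell<k$ and $\sigma\in\Sigma_i^\ell(s)$. Graft strategies of level $\ell+1$ at all the minimal compatible $E^\ell$-histories where $\sigma$ is not $\ell$-optimal. By (F3) and (b), the result is in $\Sigma_i^{\ell+1}(s)$. At each graft, either the old strategy loses all its runs in $\Pi^\ell$, or the new one wins all of its own. So the result is at least as good as $\sigma$ against $\Sigma_{-i}^\ell(s)\supseteq\Sigma^k_{-i}(s)$. Apply this for $\ell=0,\dots,k-1$.
\end{proof}

\subsection{Solving the Games}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Write $\phi_j=\GF G_j\wedge\FG\neg F_j$. Consider the runs that end in a strongly connected component $C$ of $(S,E^k)$. A state of $C$ is \emph{branching} if it has two successors in $C$. Suppose first that $C$ has such a state. Then these runs visit branching states infinitely often. For $s\in C$, let $o(s)$ be the owner of the first branching state on the paths in $C$ from $s$.

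Call $j$ \emph{bound} if $A_j^k\cap C=\emptyset$. The bound players contribute $\bigwedge_{j\text{ bound}}\phi_j$ to the formula of Lemma~\ref{lem:flat}. This is the conjunction of one co-B\"uchi condition and at most $n$ B\"uchi conditions.

If $j$ is not bound, then $A_j^k\cap C$ is $C$, or it is $C\cap H_j^\ell$ for a level $\ell$ with $\val_j^\ell=0$ on $C$. So it contains every branching state that $j$ does not own. Hence, if $o$ changes infinitely often along the run, the conditions of all unbound players hold. If $o$ is eventually equal to $j$, only the condition of $j$ can fail among them. So the unbound players contribute
\[\GF Z\ \vee\ \big(\GF\{s\mid s\in G_{o(s)}\}\wedge\FG\neg\{s\mid s\in F_{o(s)}\}\big).\]
Here $Z$ is the set of edges $(s,t)$ of $C$ such that $o(s)\ne o(t)$, or $o(s)$ is bound, or $s\in A^k_{o(s)}$.

If $C$ is a cycle without branching states, we test directly whether it is in $\Pi^k$, and express the answer by a formula of the same shape. The components are disjoint, so their formulas combine into one formula of that shape. Subdivide the edges, and merge the $n$ B\"uchi conditions with a counter modulo $n$. Then $\Psi_i^k$ is a Boolean combination of a fixed number of B\"uchi conditions on an arena of polynomial size.
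\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:np}]
We use the following theorem of~\cite{DJW97}. Call a nonempty set of states winning or losing according to the Muller condition. The \emph{children} of a set $C$ are its maximal nonempty subsets of the opposite status. Let $m(C)=1$ if $C$ has no child. Otherwise, let $m(C)$ be the sum of $m$ over the children if $C$ is winning, and their maximum if $C$ is losing. Then a player who wins can do so with $m(S)$ memory states.

Here a set is losing iff it satisfies one of the Streett conditions $\neg R_1\wedge\FG\neg B$ and $\neg R_1\wedge\neg R_2$. Each of them is closed under union. So a winning set has at most one child of each kind. At and below a child of the first kind, all sets avoid $B$, so each winning set has at most one child, and $m=1$. By induction, $m(C)\le|C|$.

We therefore guess a strategy with $|S|$ memory states. We check in polynomial time that no compatible run satisfies either Streett condition.
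\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\{i,j\}$ be the two players. We give a certificate for $\val_j^2(s_0)=1$. After guessing and verifying $\val^0$, we can compute $E^1$, $A_j^1$, $H_i^1$ and $L=\{s\mid\val_i^1(s)=-1\}$. Let $R^*=\{s\mid\val_i^1(s)=1\}$, so that $N_i^1=R^*\cup(S\setminus(L\cup H_i^1))$. We can certify that a set $R$ is contained in $R^*$, but not that it equals $R^*$. So we need a game that is sound for every $R\subseteq R^*$.

Let $\Gamma$ be the arena $(S,E^1)$ without the edges of $i$ from $S\setminus L$ to $L$. Give player $j$ the objective
\[
O_R=\phi_j\ \vee\ (\neg\phi_i\wedge\FG N_i^0)\ \vee\
\Big(\GF A_j^1\wedge\neg\phi_i\wedge\big(\F R\vee\FG\neg(L\cup H_i^1)\big)\Big).
\]
After adding a bit that records a visit to $R$, this has the form of Lemma~\ref{lem:np}. It remains to show that $\val_j^2(s_0)=1$ iff $j$ wins $O_R$ in $\Gamma$ for some $R\subseteq R^*$.

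Let $\sigma$ win $O_R$, and let $\rho$ be its outcome against $\sigma_i\in\Sigma_i^2(s_0)$. By Lemma~\ref{lem:char}(d), $\rho$ stays in $\Gamma$ and the second disjunct fails. Suppose that the third holds. Then nobody is at fault at level $0$, so $\rho\in\Pi^1$, and $\rho$ loses for $i$. A visit to $R$ contradicts the $1$-optimality of $\sigma_i$. The alternative is a fault of $i$ at level $1$, which contradicts (d). So $\rho\models\phi_j$, and Lemma~\ref{lem:free} gives $\val_j^2(s_0)=1$.

Conversely, let $\sigma$ witness $\val_j^2(s_0)=1$, and take $R=R^*$. Player $j$ follows $\sigma$ as long as the history stays in $E^2$. Suppose that it does so forever and that $\phi_j$ fails. Then the run is outside $\Pi^2$. By (d), $j$ is not at fault at the lowest level at which somebody is. So $j$ is not at fault at level $0$, which gives $\GF A_j^1$, and $i$ is at fault at level $0$ or $1$. Thus $O_R$ holds.

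Otherwise, $i$ takes an edge of $\Gamma$ outside $E^2$. This edge goes from $R^*$ to a state $t\notin R^*$. From $t$, player $i$ cannot enforce $\phi_i\vee(\neg\phi_j\wedge\FG N_j^0)$ in $(S,E^1)$. Indeed, such a strategy would win against $\Sigma_j^1(t)$ by (d), and Lemma~\ref{lem:free} would give $t\in R^*$. As $j$ is the only other player, determinacy gives him a strategy enforcing $\neg\phi_i\wedge(\phi_j\vee\GF A_j^1)$. He switches to it. Since $R$ has been visited, $O_R$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
The product is a B\"uchi game with at most $2^n|S|$ states, which settles the case of fixed $n$. In general, call \emph{layer} the set of states with a given second component. A layer has at most $|S|$ states and at most $|S|$ successors outside it. A run meets at most $n+1$ layers.

By Theorem~\ref{thm:game} and prefix-independence, the values of a layer at all levels up to $k$ can be computed in polynomial space from the values of its outside successors at these levels. Once the latter values are constant, the argument of Lemma~\ref{lem:flat} shows that the layer stabilizes within $\kappa$ further levels. Here $\kappa$ refers to the original arena. So all layers are stable from level $(n+1)\kappa$ on. A recursion of depth $n+1$ computes the values of a layer at all these levels, and stores a table of polynomial size in each call.
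\end{proof}

\subsection{Memoryless Strategies}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $W=\{s\mid\val_i^0(s)=1\}$ and $R=\{s\mid\val_i^1(s)=1\}$, so that $W\subseteq R$. Consider the game on $(S,E^1)$ with the Rabin objective
\[\phi_i\vee\bigvee_{j\ne i}(\neg\phi_j\wedge\FG N_j^0).\]
By Lemma~\ref{lem:char}(d), a strategy that wins this game wins against $\Sigma^1_{-i}$. By (c) and (d), a witness of $\val_i^1=1$ wins this game. With Lemma~\ref{lem:free}, its winning region is therefore $R$.

Define a memoryless strategy $\sigma$ as follows.
\begin{itemize}
\item On $W$, follow a memoryless winning strategy for $\phi_i$.
\item On $R\setminus W$, follow a memoryless winning strategy for the Rabin game.
\item On the other states from which $R$ is reachable, decrease the distance to $R$.
\item On the remaining states, follow a memoryless optimal strategy for the parity game in which $i$ controls all the states.
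\end{itemize}
From any state of $R$, the strategy $\sigma$ wins against $\Sigma^1_{-i}$: the outcome either enters $W$ or follows the Rabin strategy forever. In particular, $\sigma$ has a compatible winning run from every state of $R$. By the last two cases, it has one from every state with $\val_i^0\ge0$. It also wins all its runs from $W$. So $\sigma$ is $0$-optimal, hence admissible. It is $\RAA$-winning whenever $s_0\in R$.
\end{proof}

\section{Complements on the Lower Bounds (Section~\ref{sec:lower})}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Suppose that $\xi$ is true. Eve maintains an assignment that follows a winning strategy in the evaluation game of $\xi$, and she always picks a true literal. After picking a literal of a universal variable, she flips that variable and recomputes the existential variables of larger index. From some point on, $x_\mu$ changes each time it is picked and only then, if it is universal. It never changes again if it is existential. So $\alpha\vee\beta$ holds.

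If $\xi$ is false, Adam symmetrically maintains a falsifying assignment and picks a false clause. When Eve picks a literal of an existential variable, he flips that variable and recomputes the universal variables of larger index. Then $\alpha\vee\beta$ fails.

For a literal $\lambda$, let $M_\lambda$ be the set of literals of smaller index, and let $\bar\lambda$ be its negation. Then $\alpha$ is the disjunction, over existential $\lambda$, of $\GF\lambda\wedge\FG\neg(\bar\lambda\vee M_\lambda)$. The condition $\beta$ is the conjunction of $\GF\lambda\Rightarrow\GF M_\lambda$ for existential $\lambda$, and of $\GF\lambda\Rightarrow\GF(\bar\lambda\vee M_\lambda)$ for universal $\lambda$. Finally, $p$ gives priority $2(q-r)+2$ to $x_r$, priority $2(q-r)+3$ to $\neg x_r$, and $0$ to the other states. The condition $p'$ exchanges the roles of $x_r$ and $\neg x_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
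Everything follows from the local rules. Sinks have the types $[\pm1,\pm1]_X$. For $b=\pm1$, the state $\bar X([1,b]_X,[-1,b]_X)$ has type $[0,b]_X$. The state $X([0,1]_X,[0,-1]_X)$ has type $[0,0]_X$.

In (i), the value of $X$ is always $0$, and the edge to $u$ is in $E^\ell$ iff $\ell\le t$. The value of $\bar X$ is $0$ while this edge is present, and that of the other successor afterwards. Starting from $\Down_0^X=[-1,0]_X$, this also builds all the states $\Down_t^X$.

Let $\Up_0^X$ be the sink where everybody wins, and put $\Up^X_{t+1}=\bar X(\Up_t^{\bar X},[0,-1]_{\bar X})$. The values of $\bar X$ are $\up t$, and the second edge is in $E^\ell$ iff $\ell\le t$. So the values of $X$ are $\up(t+1)$.

Let $\Split_0^X=[1,-1]_X$. The state $z=X(\Split^X_t,[0,0]_X)$ has its second edge in $E^\ell$ iff $\ell\le t$, so its type is $[\up t,\dn(t+1)]_X$. Put $\Split^X_{t+1}=\bar X(z,\Down_t^{\bar X})$. Again the second edge is in $E^\ell$ iff $\ell\le t$, so the type is $[\up(t+1),\dn(t+1)]_X$.

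In (ii), the values of $X$ at $s$ are $\up t$. If $a=\up t$, then $s$ and $\Neg^X_t(u)$ keep all their edges, which gives the first two types. If $a=0$, the edge from $s$ to $u$ is in $E^\ell$ iff $\ell\le t$. So the values of $\bar X$ at $s$ are $\dn(t+1)$. Then the edge from $\Neg^X_t(u)$ to $s$ is in $E^\ell$ iff $\ell\le t+1$, which gives the last type.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The \emph{inner} states are $g$, $w$, and the clause, literal and extra states of the test.

\emph{Levels $\ell<T$.} We show by induction that Eve and Adam both have value $0$ on the inner states. The induction hypothesis implies that the only edges removed so far are Eve's exits to states where her value has become $-1$. Both values are at least $0$, since $\Up^\eve_{T+1}$ is reachable. Adam does not have value $1$ at $w$, because the exit to $\Down^\eve_{T-1}$ is still present. Eve does not have value $1$ at $g$, because of the exit to $\Up^\eve_{T+1}$. The local rules carry these two facts backwards around the cycle to all inner states.

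\emph{Level $T$.} Eve still has value $0$ on the inner states, for the same reason. The exit from $w$ and the guards of the active clauses are gone, while the other guards remain. Adam has value $1$ at $\Up^\eve_{T+1}$, hence at $g$. So he has value $1$ on all inner states except the inactive clauses, where his value is $0$. Thus $E^{T+1}$ loses exactly the edges from $g$ to inactive clauses.

\emph{Levels $k>T$.} Let $U$ be the set of inner states other than the inactive clauses. Suppose that Eve has value $0$ on $U$ at all levels below $k$, as she does for $k=T+1$. Then no further edge out of a state of $U$ has been removed. Every $E^k$-edge leaving $U$ belongs to another player and leads to a state with $\val_\eve^k=1$.

Consider an $E^k$-run that stays in $U$. It visits $g$ infinitely often, and $g\in H_\eve^\ell$ for all $\ell\le k$. So Eve is not at fault at a level below $k$. Every other player $j$ has $\val_j^T=1$ on $U$, so he is at fault at a level below $k$ iff $\phi_j$ fails. On such runs, therefore,
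\[\Psi^k_\eve=\phi_\eve\vee\bigvee_{j\ne\eve}\neg\phi_j=\alpha\vee\beta.\]
By Theorem~\ref{thm:game} and Lemma~\ref{lem:formula}, $\val^k_\eve(g)=1$ iff $\xi$ restricted to the active clauses is true. If it is true, Eve thus has value $1$ at $g$ from level $T+1$ on. If it is false, she has value $0$ on $U$ at level $k$, and the argument repeats at level $k+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weakhard}]
Let $\xi$ be a quantified CNF formula. Both games contain an assignment phase, in which the variables are set in order by visiting one of their two literal states. Adam wins all runs, so he keeps all his strategies. There are two sinks $\top$ and $\bot$.

\emph{Reachability.} Adam sets the existential variables and Eve the universal ones. There is one more player for each clause, whose target consists of its literals and $\top$. After the assignment, these players in turn either move to $\top$ or pass. If all pass, the run ends in $\bot$. Eve's target is $\top$.

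Each clause player has a winning strategy, so at every level $k\ge1$ his strategies are exactly the winning ones. He must move to $\top$ if his clause is false, and he may pass if it is true. So Eve wins against the strategies of level $k$ iff she can force some clause to be false. By Lemma~\ref{lem:free}, $\RAA^k$ holds iff $\xi$ is false.

\emph{Safety.} There is one more player for each literal $\lambda$, who must avoid $\bar\lambda$ and $\bot$. Eve must avoid $\bot$. From a state $u$, Eve sets the existential variables and Adam the universal ones. Then Adam picks a clause, Eve picks a literal $\lambda$ in it, and the player of $\lambda$ chooses $\top$ or $\bot$. We apply the local rules in the product. Eve has value $0$ at level $0$ on all these states before the sinks. The edge to $\bot$ is removed from $E^1$ iff $\lambda$ was set to true. So $\val_\eve^1(u)$ is $1$ if $\xi$ is true, and $0$ otherwise.

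For $k=1$, put a chain of states before $u$. Along it, each literal player in turn either continues or moves to $v=\eve(\top,\bot)$. At $v$, Eve has value $1$ and the literal players have values $\up1$. Each literal player has value at least $0$ at level $0$ on the chain and at $u$. So the edges that continue are in $E^1$. At level $1$, each literal player has value $1$ at his own state of the chain, and hence at the start. Eve has value $1$ at the start iff she has value $1$ at $u$. So $\RAA$ holds iff $\xi$ is true.

For $k\ge2$, let $v'$ be a state of some literal player with successors $\top$ and $\bot$, and start in $\eve(u,v')$. At $v'$, Eve's values are $\up1$, and everybody has value $1$ at level $1$. If $\xi$ is false, the edge to $u$ is not in $E^2$, so $\RAA^2$ holds. If $\xi$ is true, this edge is never removed, so at every level some outcome passes through $u$. That outcome loses for the player of $x_1$ or for the player of $\neg x_1$. But by Lemma~\ref{lem:char}(b), $\RAA^\ell$ would imply that all outcomes of level $\ell+1$ win for everybody. So $\RAA^\ell$ fails for every finite $\ell$, and by Lemma~\ref{lem:flat} also for $\ell=\infty$. Hence $\RAA^k$ holds iff $\xi$ is false.
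\end{proof}

\end{document}
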